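# The ends of diffusion-limited aggregation on hyperbolic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of ends of the diffusion-limited aggregation cluster on every planar lattice in the hyperbolic plane. It is almost surely one or almost surely continuum, and a condition on the induced cycles of the lattice decides which. This answers a question of Benjamini and Yadin for non-amenable planar Cayley graphs.

## 1. Introduction

*Diffusion-limited aggregation* (DLA) is the growth model of Witten and Sander [WS]. Random walkers come in from infinity, one after another, and freeze when they become adjacent to the cluster built so far. Simulations show long branches separated by vacant channels, usually called *fjords*. This paper asks whether neighbouring branches stay apart forever.

Few facts about DLA have been proved. Kesten [K] bounded the radius of the cluster, and Benjamini and Yadin [BY] extended his method to many graphs. Eberz-Wagner [EW] showed that the cluster in $\mathbb Z^2$ has infinitely many holes. Dembo and Junge [DJ] recently showed that a positive fraction of a large cube stays vacant. In negative curvature, Barlow, Pemantle and Perkins [BPP] studied trees, and Eldan [E] proved that an aggregate of discs in the hyperbolic plane $\mathbb H^2$ has positive upper density.

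Benjamini and Yadin [BY, Question 6.1] asked how many ends the final aggregate has on a Cayley graph, and whether the graphs on which it has infinitely many can be characterized. They singled out the non-amenable and hyperbolic cases. We know of no earlier answer for any one-ended Cayley graph.

We use the model of [BY]. For a finite set $A$ of vertices, let $\partial A$ be its outer vertex boundary, and put $\bar A=A\cup\partial A$. The aggregate starts from one vertex $o$. When it equals $A$, the next particle is placed at $v\in\partial A$ with probability proportional to
$$\deg(v)\,\mathbb P_v(X_n\notin\bar A\text{ for all }n\ge1),$$
where $X$ is simple random walk. The union $A_\infty$ of the aggregates is viewed as an induced subgraph. Two of its rays lie in the same *end* if no finite set separates their tails.

A *hyperbolic lattice* is a connected simple graph $G$, drawn in $\mathbb H^2$ locally finitely and without crossings, which has bounded faces and is invariant under a discrete cocompact group $\Gamma$ of isometries. By a theorem of Babai [Ba], every one-ended non-amenable planar Cayley graph is of this form.

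An *escape path* from $v$, relative to $A$, is an infinite self-avoiding path that starts at $v$ and afterwards avoids $\bar A$. A vertex can be added only if it has such a path. Call an induced cycle $\mathcal C$ *closable* if it has two consecutive vertices $b,g$ such that

- $b$ has an escape path relative to $\mathcal C\setminus\{b,g\}$, and
- $g$ has an escape path relative to $\mathcal C\setminus\{g\}$.

In words, the last two particles of the cycle could arrive at $b$ and then at $g$.

**Theorem 1.1.** *Let $G$ be a hyperbolic lattice.*

*(i) If $G$ has arbitrarily long closable cycles, then almost surely $A_\infty$ has exactly one end, and all components of its complement in the plane are bounded.*

*(ii) Otherwise, almost surely $A_\infty$ has continuum many ends. Every point at infinity is the limit of a ray of $A_\infty$, and rays with different limits lie in different ends.*

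Both cases occur, even for the same group.

**Corollary 1.2.** *DLA has one end on every regular hyperbolic tiling $\{p,q\}$. It has continuum many ends on every hyperbolic lattice with no induced $K_{1,3}$. On the Cayley graph of $\langle a,b\mid a^2,b^3,(ab)^7\rangle$, it has continuum many ends for the generators $a,b$, and one end for the generators $a,ab$.*

**Remark 1.3.** A non-amenable Cayley graph that is not one-ended has continuum many ends, and then so does $A_\infty$ (Remark 2.4). Theorem 1.1 therefore settles the question for all non-amenable planar Cayley graphs. It says nothing about $\mathbb Z^d$ or about one-ended non-planar graphs. Our estimates use the fact that the boundary at infinity is a circle.

Let us describe the proof. Suppose that a fjord has a mouth of bounded width. Then a bounded number of particles can close it, by building a copy of a piece of a closable cycle. The difficulty is to show that a wide mouth ever becomes narrow. Its position is chosen by the process, so an estimate at one fixed place does not suffice.

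In Section 3 we show that an empty half-plane is very likely to be approached near a prescribed point of its boundary. We follow Eldan [E] in comparing the sideways growth of the aggregate with its height, and in distinguishing cases according to the height of its front. His estimate uses conformal invariance and bounds an expectation. We need an estimate on lattices, with a tail small enough to control all points along the mouth at once.

In Section 4 we deduce that a mouth of width $D$ shrinks to width $\exp(C(\log\log D)^2)$ with probability bounded below. After $O(\log^*D)$ rounds the width is bounded. The chance of surviving all rounds tends to zero with $D$, but so slowly that repeated attempts succeed.

In Section 5 we finish the proof. For part (ii), we show that the aggregate seals off large cavities in every direction, and that surrounding one would produce a long closable cycle.

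## 2. Preliminaries

Throughout, $\Delta$ is the maximal degree, $d$ is hyperbolic distance and $d_G$ is graph distance. The constants $C,c$ depend only on $G$ unless stated otherwise, and "bounded" refers to such constants.

The graph $G$ is quasi-isometric to $\mathbb H^2$, so it is Gromov hyperbolic and non-amenable. Any curve can be followed at bounded distance by a path of $G$. By the Morse lemma, a geodesic can be followed by a geodesic of $G$, which is an induced path.

### 2.1. The Green function

Let $\mathcal G$ be the Green function. We use Ancona's theorem for non-amenable hyperbolic graphs of bounded degree ([An]; see [Wo, Section 27]). It states that the walk from $v$ converges to a point at infinity, whose law $\nu_v$ satisfies
$$\frac{d\nu_v}{d\nu_o}(\xi)=\lim_{w\to\xi}\frac{\mathcal G(v,w)}{\mathcal G(o,w)}.$$
It also states that
$$\mathcal G(v,w)\asymp\mathcal G(v,m)\,\mathcal G(m,w)\tag{1}$$
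whenever $m$ is at bounded distance from the geodesic $[v,w]$.

The next lemma lets us redraw $G$ so that $\mathcal G$ resembles the Green function of Brownian motion. Its proof begins with the shadow lemma, as in [BHM].

**Lemma 2.1.** *There is a bi-Lipschitz homeomorphism $F$ of $\mathbb H^2$ such that $\mathcal G(v,w)\asymp e^{-d(Fv,Fw)}$ for all vertices $v,w$.*

*Proof.* Use the disc model centred at $o$. For a short boundary arc $I$, let $v_I$ be a vertex nearest to the midpoint of the semicircular geodesic spanning $I$. By (1), we have $d\nu_{v_I}/d\nu_o\asymp1/\mathcal G(o,v_I)$ on $I$.

The measures $\nu_v$ have full support, since their common support is closed and $\Gamma$-invariant. There are finitely many vertex orbits, and $I$ subtends an angle at least $c$ at $v_I$. Hence $\nu_{v_I}(I)\ge c$, and
$$\nu_o(I)\asymp\mathcal G(o,v_I).$$

In particular, adjacent arcs of equal length have comparable measure. A circle homeomorphism that sends $\nu_o$ to normalized length is therefore quasisymmetric. It extends to a homeomorphism $F$ that is bi-Lipschitz for $d$ [DE]. The point $Fv_I$ is at bounded distance from the midpoint of the geodesic spanning $F(I)$, so $e^{-d(Fo,Fv_I)}\asymp\nu_o(I)$. This proves the lemma when one vertex is $o$.

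In general, take a vertex $m$ at bounded distance from all three sides of the triangle $o,v,w$. Then (1) gives
$$\mathcal G(v,w)\asymp\mathcal G(o,v)\,\mathcal G(o,w)/\mathcal G(o,m)^2.$$
The function $e^{-d(F\cdot,F\cdot)}$ satisfies the same relation. ∎

From now on we replace the drawing by its image under $F$. The group $\Gamma$ then acts by uniformly bi-Lipschitz maps. In any upper half-plane model,
$$\mathcal G\big((x,y),(x',y')\big)\asymp\frac{yy'}{(x-x')^2+(y+y')^2}.\tag{2}$$

Summing (2) over the vertices near a geodesic gives a constant $k_0$ with the following property. A walk started at depth at least $k_0-2$ in a half-plane stays in it with probability at least $1/2$. We call a vertex *deep* in a half-plane if its depth is at least $k_0$.

Given a geodesic $\gamma$ with unit speed, let $\gamma(s(z))$ be the projection of $z$ onto $\gamma$. Define the *height* of $z$ by $h(z)=1/\cosh d(z,\gamma)$. When $\gamma$ is the imaginary axis, $s(z)=\log|z|$ and $h(z)=\operatorname{Im}z/|z|$. We use two elementary facts:
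$$h(v)\asymp h(w),\qquad |s(v)-s(w)|\le Ch(v)\qquad\text{if }v\sim w,\tag{3}$$
$$d(z,\{s\le s_0\})\ge d(z,\gamma(s_0))-C\qquad\text{if }s(z)\ge s_0+1.\tag{4}$$

### 2.2. Continuous time

As in [E], we use unnormalized growth rates. Let $u_t(v)$ be the probability that the walk from $v$ never visits $\bar A_t$. It decreases with $t$. A vertex $v\in\partial A_t$ is added at rate
$$\Delta^{-1}\sum_{w\sim v}u_t(w)\le1.$$

To construct the process, give every vertex an independent Poisson clock of rate one, with uniform marks in $[0,1]$. A boundary vertex is added when its clock rings with a mark below its rate. The jump chain is DLA. Unless we say otherwise, $A_0$ may be any finite connected set, so our estimates can be applied at stopping times.

The first estimate is Kesten's path count [K].

**Lemma 2.2.** *For any point $p$ and any $T\ge1$, with probability at least $1-Ce^{-T}$, every $z\in\bar A_T$ satisfies*
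$$d(z,\bar A_0)\le\tfrac12d(z,p)+CT.$$
*If $A_0=\{o\}$, then almost surely, for all large $n$, no path of length $n$ from $o$ has its vertices added in order by time $cn$.*

*Proof.* At most $\Delta^n$ paths of length $n$ start at a given vertex. The clocks along each ring in order during $[0,T]$ with probability at most $T^n/n!$. For any constant $M$, the product is at most $e^{-Mn}$ once $n\ge C_MT$. Summing over $z$ proves the first claim, and Borel–Cantelli gives the second. ∎

In the other direction, a vertex close to the aggregate cannot remain exposed for long.

**Lemma 2.3.** *If $d_G(v,A_0)\le n$ with $n\ge1$, and $\beta>0$, then*
$$\mathbb P(u_t(v)\ge\beta)\le\mathbb P\big(\operatorname{Poisson}(\beta t\Delta^{-n})<n\big).$$

*Proof.* Fix a shortest path $v=v_0,v_1,\dots$ to $A_0$, and let $v_i$ be its first vertex in $\bar A_t$. While $u_t(v)\ge\beta$, we have $i\ge1$ and $v_i\in\partial A_t$. Harmonicity gives $u_t(v_{i-1})\ge\Delta^{-(i-1)}\beta$. Thus $v_i$ is added at rate at least $\beta\Delta^{-n}$. Each such addition decreases $i$, and $i$ never increases. ∎

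In particular,
$$\mathbb P(u_t(v)\ge\beta)\le e^{-K}\qquad\text{if }t\ge C\beta^{-1}\Delta^n(n+K),\tag{5}$$
$$\mathbb P(u_1(v)<\beta)\ge e^{-Cn^2}\qquad\text{if }e^{-n}\le\beta\le1.\tag{6}$$
Applying (5) to a deep vertex shows that the aggregate almost surely reaches every half-plane.

**Remark 2.4.** Lemma 2.3 holds on any non-amenable graph of bounded degree. Let $U$ be an infinite component of the complement of a finite set. If $A_\infty\cap U$ were finite, some $v\in U$ would have $u_t(v)\ge1/2$ for all $t$. This has probability zero. So $A_\infty$ has at least as many ends as the graph.

### 2.3. Prescribing a bounded number of particles

Let $W$ consist of one or two points. Let $z_1,\dots,z_n$ be distinct vertices within distance $N$ of $W$, and put $A^i=A_0\cup\{z_1,\dots,z_{i-1}\}$. Call the sequence *$N$-feasible* if, for each $i$:

- $z_i\in\partial A^i$;
- a path of length at most $N$, which avoids $\overline{A^i}$ after its first vertex, joins $z_i$ to a vertex deep in a half-plane disjoint from $\overline{A^i}$.

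**Lemma 2.5.** *Given $N$ and a sufficiently large $M$, there is $c(N,M)>0$ such that, for any $N$-feasible sequence, the following has probability at least $c(N,M)$. During $[0,1]$ the vertices $z_i$ are added in order, and every other added vertex $z$ satisfies*
$$d(z,W)\ge M,\qquad d(z,A_0)\le\tfrac12d(z,W).\tag{7}$$

*Proof.* Within distance $M$ of $W$, require that only the clocks of the $z_i$ ring. They must ring once each, in order, with marks below $\Delta^{-N}/2$.

Outside this region, require that no vertex $z$ ends a path, lying outside the region, with more than $c\,d(z,W)$ vertices whose clocks ring in order. By the count in Lemma 2.2, this has probability at least $1/2$ when $M$ is large. It is independent of the first requirement.

Together the two requirements give (7). By (4) and (7), the other particles leave each of the given paths free. They also leave free a half-plane in which its endpoint has depth $k_0-2$. So $z_i$ has rate at least $\Delta^{-N}/2$ when its clock rings. ∎

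We will often *grow along* a geodesic ray of $G$. This means that we add its vertices in order, starting from its last vertex in $\bar A$. The rest of the ray supplies the required paths.

## 3. Geometric lemmas

Fix a geodesic $\gamma$, with coordinates $s,h$, and define the *front* by
$$S_t=\max\{s(z):z\in\bar A_t\}.$$
Our aim is to show that the aggregate comes close to $\gamma$ before the front advances much.

The first lemma bounds the escape probability of a vertex that lies above a low floor of length $L$, in units of the floor's height.

**Lemma 3.1.** *There are constants $\lambda,L_0$ with the following property. Suppose that $L\ge L_0$, $0<y\le1/L$, and*
$$\bar A_t\subset\{s\le s_0-Ly/2\}\cup\{s\le s_0+2Ly,\ h<2y\}.$$
*Let $v$ be a vertex nearest to either point with $s=s_0$ and $h=\lambda y$. Then $u_t(v)\ge c/L$.*

*Proof.* Take $\gamma$ to be the imaginary axis, with $s_0=0$ and $v$ on the right. Apply the isometry $z\mapsto(z-1)/y$. Then $v$ is at bounded distance from $(0,\lambda)$, provided $L_0\ge\lambda^2$. The set $\bar A_t$ lies in the union of a wall and a floor,
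$$\{\operatorname{Re}z\le-L/3\}\cup\{\operatorname{Re}z\le7L,\ \operatorname{Im}z\le15\}.$$

Let $v^*$ be a vertex nearest to $(0,\varepsilon L)$, where $\varepsilon L\ge\lambda$. By (2), we have $\mathcal G(v,v^*)\ge c\lambda/(\varepsilon L)$. We bound the contribution of walks that first meet the floor or the wall by summing $\mathcal G(v,w)\mathcal G(w,v^*)$ over the possible entrance vertices $w$. The floor contributes at most
$$C\sum_{j\in\mathbb Z}\frac{\lambda}{j^2+\lambda^2}\cdot\frac1{\varepsilon L}\le\frac C{\varepsilon L}.$$
The wall contributes at most
$$C\sum_{i\in\mathbb Z}\frac{\lambda2^i}{L(1+4^i)}\cdot\frac{\varepsilon2^i}{1+4^i}\le\frac{C\lambda\varepsilon}L.$$

Fix $\lambda$ large and $\varepsilon$ small, and then $L_0$ large. The two contributions total less than half of $\mathcal G(v,v^*)$. So the walk reaches $v^*$ before the wall and the floor with probability at least $c/L$. From $v^*$, a path of bounded length leads to the right, above the floor, to a vertex deep in $\{\operatorname{Re}z>7L\}$. ∎

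For a large parameter $K$, put
$$R=\exp(C_1\log^2K),$$
where $C_1$ is chosen in the next proof. Say that *level $y$ is present* at time $t$ if some $z\in\bar A_t$ has
$$h(z)\ge y,\qquad s(z)\ge S_t-Ry.$$

We show that the level doubles before the front runs away. If the front is often fairly high, there are many chances to climb from it. If it is usually low, it advances slowly, and the vertex witnessing the present level has time to climb.

**Lemma 3.2.** *Let $K$ be large and $y\le1/R$. Suppose that level $y$ is present at time $0$, and let $\tau$ be the first time that level $2y$ is present. With probability at least $1-e^{-K}$, we have $\tau\le R^2$ and $S_t\le S_0+Ry/2$ for all $t<\tau$.*

*Proof.* Assume $\tau>0$, and put
$$\tau'=\tau\wedge\inf\{t:S_t>S_0+Ry/2\},\qquad T=K^2R.$$

*Step 1.* Let $z$ witness level $y$ at time $0$, so that $y\le h(z)<2y$. Before $\tau'$, Lemma 3.1 applies with $L=R$ and $s_0=s(z)$. It gives a fixed vertex $v$, at bounded distance from $A_0$, with $u_t(v)\ge c/R$. By (5),
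$$\mathbb P(\tau'>T)\le e^{-2K}.\tag{8}$$

*Step 2.* Call $x$ a *candidate* at time $t$ if it has a neighbour in $\bar A_t$, $s(x)>S_t$, and $h(x)<2y$. By (3), a candidate has $s(x)-S_t\le Ch(x)$. There are therefore boundedly many candidates in each dyadic range of heights. Each enters $\bar A$ at rate at most $\Delta$.

Call $t$ *tall* if some candidate has height at least $y/K^3$. Let $\tilde S_t$ be the sum of those jumps of $S$ up to time $t$ at which a new maximizer is a candidate. Then $\tilde S_t=S_t-S_0$ for $t<\tau$. Summing over the dyadic ranges shows that
$$\exp\Big(\frac{\tilde S_t}y-C\int_0^t\big(\mathbf 1_{\{r\text{ is tall}\}}+K^{-3}\big)\,dr\Big)\tag{9}$$
is a supermartingale.

*Step 3.* Let $t<\tau$ be a tall stopping time. On the side of a high candidate, take a vertex $v$ nearest to the point with $s=S_t$ and $h=\lambda y$. Then $d_G(v,A_t)\le n:=\lceil C\log K\rceil$.

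If $\tau>t+1$ and $S_{t+1}\le S_t+n^3y$, then Lemma 3.1 with $L=n^3$ gives $u_{t+1}(v)\ge c/n^3$. Combining (6) and (9),
$$\mathbb P(\tau\le t+1\mid\mathcal F_t)\ge e^{-Cn^2}-e^{C-n^3}\ge p:=e^{-C'\log^2K}.$$

Apply this at successive tall times at least one unit apart. Except with probability $e^{-2K}$, the total length of the tall times before $\tau$ is at most $2K/p+1$. Choose $C_1$ so that this is at most $\sqrt R$.

*Step 4.* Outside the exceptional events in (8) and Step 3, the subtracted term in (9) at time $\tau'$ is at most
$$C(\sqrt R+T/K^3)\le R/4.$$
By optional stopping, $\tilde S_{\tau'}\le Ry/2$ outside a further event of probability $e^{-R/4}$. In that case $\tau=\tau'\le T\le R^2$. ∎

**Proposition 3.3.** *There is a constant $C_*$ with the following property. Suppose that the maximum $S_0$ is attained within distance $n\ge1$ of $\gamma$. Let $\sigma$ be the first time that $\bar A_t$ meets the ball $B(\gamma(S_0),2\log R)$. With probability at least $1-Cne^{-K}$,*
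$$\sigma\le CnR^2,\qquad S_\sigma\le S_0+C_*.$$

*Proof.* Every level $y\le e^{-n}$ is present at time $0$. Apply Lemma 3.2 along the levels $2^{-i}/R$ until level $1/R$ is present. At most $Cn$ steps are needed. The advances $Ry/2$ sum to at most $1$.

We must also count the jump that ends each step. It has size at most $Ch$, where $h$ is the height of a new maximizer. If the next step of positive duration starts from level $y'$, then $h<2y'$. These jumps therefore have a bounded sum.

At the end, some vertex of $\bar A$ has $h\ge1/R$ and $|s-S_0|\le C$. It lies in the required ball. ∎

**Corollary 3.4.** *Let $A_0=\{o\}$ and $d(o,v)\le n$, where $n\ge1$. For $t\ge CnR^2$,*
$$\mathbb P\big(d(v,A_t)>3\log R\big)\le Cne^{-K}.$$

*Proof.* Take $\gamma$ through $v$ and perpendicular to $[o,v]$, with $s(v)=0$. Then $|S_0|\le C$, and the maximum is attained within distance $n+C$ of $\gamma$. ∎

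## 4. Closing the fjords

Fix a point $f$ inside a face of $G$. Let $\zeta$ be the first time that the aggregate contains a cycle surrounding $f$. This section proves the following.

**Theorem 4.1.** *If $G$ has arbitrarily long closable cycles, then $\zeta<\infty$ almost surely.*

### 4.1. Exits

Let $\mathcal K_t$ be the convex hull of $\bar A_t$. An *exit* is an outward normal ray of $\mathcal K_t$ issuing from a corner, which we call its *base*. We attach three objects to an exit:

- Its *probe* is a geodesic ray of $G$ from the base with the same limit, chosen by a fixed rule.
- Its *entry* is the last vertex of the probe in $\bar A_t$.
- Its *root* is the oldest neighbour of the entry in $A_t$.

The entry and the root are at bounded distance from the base. Fix a constant $\kappa$ that is large compared with these distances and with the other geometric constants so far.

Suppose that $t<\zeta$ and $B(f,\kappa)\subset\mathcal K_t$. Consider an arc of $\partial\mathcal K_t$ between two exits. Join its endpoints to the two roots by geodesic segments, and join the roots by a path in $A_t$. The winding number of this closed curve about $f$ is the *index* of the arc. It does not depend on the path in $A_t$. It is additive, and the whole boundary has index $\pm1$.

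Say that $\mathcal S(D)$ *holds* at such a time if two exits, with bases at distance at least $\kappa$, are joined by an arc of nonzero index and length at most $D$. This is our way of saying that the fjord containing $f$ has a mouth of width at most $D$.

**Lemma 4.2.** *Suppose that an arc of nonzero index joins two exits whose bases are at distance at least $\kappa$. If all its edges have length at most $D$, then $\mathcal S(D+C)$ holds.*

*Proof.* Let $a_0$ and $a'$ be the bases. Let $a_{i+1}$ be the first corner after $a_i$ on the arc at distance at least $3\kappa$ from $a_i$. This defines $a_0,\dots,a_m$. Choose an exit at each new corner.

A convex arc inside a ball of radius $3\kappa$ has bounded length. So the arc from $a_i$ to $a_{i+1}$ has length at most $D+C$, and the arc from $a_m$ to $a'$ has bounded length.

If one of the first $m$ arcs has nonzero index, we are done. Otherwise the last arc has nonzero index, and we use it if $d(a_m,a')\ge\kappa$. In the remaining case $m\ge1$ and $d(a_{m-1},a')\ge2\kappa$, and we use the arc from $a_{m-1}$ to $a'$. ∎

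### 4.2. Narrowing the mouth

We place a row of small half-planes along the mouth. By Proposition 3.3, neighbouring half-planes are entered at nearby times. The two ends of the row are entered from different sides of the fjord. So at some moment two neighbours are occupied from different sides, and they give a new, narrower mouth.

**Lemma 4.3.** *There are constants $D_0,c>0$ with the following property. Suppose that $\mathcal S(D)$ holds at time $0$, with $D\ge D_0$. With probability at least $c$, either $\zeta\le D^2$, or $\mathcal S(D')$ holds at some time $t\le D^2$, where*
$$D'=\exp\big(C(\log\log D)^2\big).$$

*Proof. Step 1: the half-planes.* Let $\rho,\rho'$ be the given exits. As we move along the arc and turn at its corners, the outward normals pass continuously from $\rho$ to $\rho'$. They sweep a region $\Omega$.

Their points at distance $k$ from $\mathcal K_0$ trace a curve of length between $\kappa\cosh k$ and $C_kD$. Here we use that the total turning of the arc is at most $CD$, by Gauss–Bonnet. Cut the curve into $L$ pieces with lengths in $[\ell,2\ell]$. Let $\gamma_0,\dots,\gamma_L$ be the normals through the division points, and let $p_j$ be the starting point of $\gamma_j$. Let $s_j$ be the coordinate along $\gamma_j$ with $s_j(p_j)=0$. Thus $\bar A_0\subset\{s_j\le0\}$. Put
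$$H_j=\{s_j\ge k\},\qquad H_j^+=\{s_j\ge C_*+1\}.$$

The curve has geodesic curvature $\tanh k$ or $\coth k$. For large $k$ it is therefore locally close to a horocycle. In the model where $H_j$ is the unit half-disc, $H_{j\pm1}$ are close to unit half-discs whose centres are between $\ell$ and $2\ell$ away. The half-plane $H_j^+$ is the half-disc of radius $e^{k-C_*-1}$. We can thus fix $\ell$, and then $k$, so that:

- $L\ge2$ and $d(H_j,H_{j+1})\ge\kappa$;
- $H_j^+$ contains the $\kappa$-neighbourhood of the convex hull of $H_j$ and its neighbours $H_{j\pm1}$, as well as the adjacent pieces of the curve;
- $\Omega$ contains the $\kappa$-neighbourhood of $H_j$ for $0<j<L$.

*Step 2: colours.* Before time $\zeta$, the argument around $f$ has a continuous branch $\theta$ on the aggregate. We extend this branch as the aggregate grows.

The $(\kappa/2)$-neighbourhood of $\{s_j\ge0\}$ is convex and does not contain $f$. Choose branches $\theta_j$ on these neighbourhoods by continuation along the curve of Step 1. Then $\theta_j=\theta_{j+1}$ on $H_j^+\cap H_{j+1}^+$. The *colour* of a particle $z$ in the $j$th neighbourhood is the integer $(\theta(z)-\theta_j(z))/2\pi$. The roots of $\rho$ and $\rho'$, considered with $j=0$ and $j=L$, have different colours, because the index is nonzero.

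Let $\tau_j$ be the first time that $\bar A_t$ meets $H_j$. For $t\ge\tau_j$, take a corner of $\mathcal K_t$ that maximizes $s_j$, breaking ties by a fixed rule. Take its exit in the direction of increasing $s_j$, and let $c_j(t)$ be the colour of the root.

This exit lies in $H_j$. So $c_j$ changes only when a particle is added at bounded distance from $H_j$. In particular,
$$\text{no single particle changes both }c_j\text{ and }c_{j+1}.\tag{10}$$

*Step 3: regular growth.* Take $K=3\log D$, and put $T=R^C$ for a large constant $C$. Let $\sigma_j$ be the first time that $\bar A_t$ meets $B(p_j,2\log R)$. With probability at least $1-C/D$, the following hold for every $j$:

(a) $\sigma_j\le CDR^2$ and $\bar A_{\sigma_j}\subset\{s_j\le C_*\}$;

(b) $\tau_i\in[\sigma_j,\sigma_j+T]$ whenever $|i-j|\le1$;

(c) $\bar A_{\sigma_j+T}\cap H_j^+\subset B(p_j,CT)$.

Indeed, $s_j$ is initially maximized at a corner within distance $D$ of $p_j$, so (a) follows from Proposition 3.3. The lower bound in (b) follows from (a). For the upper bound, apply (5) at time $\sigma_j$ to a vertex deep in $H_i$ and at bounded distance from $p_j$. Statement (c) follows from (a), (4) and Lemma 2.2. A union bound over the $L+1\le CD$ indices gives the stated probability.

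*Step 4: the two ends of the row.* Put $\eta_j=\max(\tau_j,\tau_{j+1})$.

Grow along the probe of $\rho$ until $\bar A$ meets $H_0$. Then grow along a geodesic ray of $G$ from the tip of this path to the limit of $\gamma_1$, until $\bar A$ meets $H_1$. Do the same at the other end, with $H_L$ and $H_{L-1}$.

The two constructions do not interfere. The nearest-point projection onto $\mathcal K_0$ is $1$-Lipschitz, and it sends them to bounded neighbourhoods of two bases at distance at least $\kappa$. The sequence of added vertices is therefore $N$-feasible for a constant $N$.

By Lemma 2.5 and (4), with probability at least $c$ this growth occurs by time $1$, and no other particle is added in $H_0^+\cup H_L^+$ by then. On this event, $c_0(\eta_0)$ is the colour of the root of $\rho$, and $c_L(\eta_{L-1})$ is the colour of the root of $\rho'$. Hence
$$c_0(\eta_0)\ne c_L(\eta_{L-1}).\tag{11}$$

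For large $D$, the events in Steps 3 and 4 occur together with probability at least $c/2$. Assume that they do, and that $\zeta>D^2$. All times considered below are at most $D^2$.

*Step 5: the new mouth.* We claim that there are $j$ and $t$ with
$$\eta_j\le t\le\max(\sigma_j,\sigma_{j+1})+T,\qquad c_j(t)\ne c_{j+1}(t).\tag{12}$$

Suppose not, and fix $0<j<L$. By (b), both $\eta_{j-1}$ and $\eta_j$ lie in $[\sigma_j,\sigma_j+T]$. Between these two times, $c_j$ agrees with $c_{j-1}$ if $\eta_{j-1}\le\eta_j$, and with $c_{j+1}$ otherwise. By (10), it is constant there. Consequently
$$c_0(\eta_0)=c_1(\eta_0)=c_1(\eta_1)=c_2(\eta_1)=\dots=c_L(\eta_{L-1}),$$
contrary to (11).

Take $j,t$ as in (12), and choose $i\in\{j,j+1\}$ with $t\le\sigma_i+T$. By convexity, the exits defining $c_j(t)$ and $c_{j+1}(t)$ are joined by an arc of $\partial\mathcal K_t$ inside $H_i^+$. Its index is the difference of their colours, up to sign. Their bases are at distance at least $\kappa$. By (c), all edges of the arc have length at most $CT$. Lemma 4.2 gives $\mathcal S(CT)$, and $CT\le\exp(C(\log\log D)^2)$. ∎

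### 4.3. Closing a narrow mouth

We first open a closable cycle into an infinite path, which can then be attached to the two sides of a fjord.

**Lemma 4.4.** *If $G$ has a sufficiently long closable cycle, it has a two-sided infinite induced path $P$ with consecutive vertices $b,g$ such that:*

- *$b$ has an escape path $R_b$ relative to $P\setminus\{b,g\}$;*
- *$g$ has an escape path $R_g$ relative to $P\setminus\{g\}$;*
- *the two tails of $P$ and the tails of $R_b,R_g$ are geodesic rays of $G$;*
- *$P$ has two distinct limits, and the limits of $R_b,R_g$ lie in the same open arc between them.*

*Proof.* A long cycle $\mathcal C$ has two distant vertices. Take five widely separated perpendiculars to the segment between them. Each meets $\mathcal C$, and at least four are far from $g$. Follow each of these four by a geodesic ray of $G$ starting on $\mathcal C$, and keep the tail from its last vertex in $\bar{\mathcal C}$.

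We obtain four mutually distant rays with distinct limits. Attach the first vertex of each to $\mathcal C$ by an edge. The rays divide the exterior of $\mathcal C$ into four sectors. Label them $E_0,E_1,E_2,E_3$ in cyclic order, with $b,g$ on the boundary of the sector between $E_1$ and $E_2$.

Let $P$ consist of $E_0$, the arc of $\mathcal C$ through $g$, and $E_3$. Chords can occur only at the first vertices of $E_0$ and $E_3$. Remove them by shortcuts. By planarity, the shortcuts leave the arc between $E_1$ and $E_2$ intact.

Let $Z$ be a cycle surrounding $\bar{\mathcal C}$ and disjoint from it. Follow the original escape path from $g$ until it meets $E_1\cup E_2\cup Z$. If it meets $Z$ first, follow $Z$ until it meets $E_1\cup E_2$. Then continue outwards along that ray, and erase loops.

The new path $R_g$ is still an escape path relative to $\mathcal C\setminus\{g\}$. It stays in the closed sector between $E_1$ and $E_2$. An edge leaving that sector must start on its boundary, so $R_g$ has no neighbour on $E_0\cup E_3$. Construct $R_b$ in the same way. ∎

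**Lemma 4.5.** *Suppose that $G$ has arbitrarily long closable cycles and that $\mathcal S(D_0)$ holds at time $0$. Then $\mathbb P(\zeta\le1)\ge c$.*

*Proof.* Let $E,E'$ be the two probes, from their entries onwards. Let $\Omega$ and $H_1$ be as in Step 1 of Lemma 4.3.

We place a translate of $P\cup R_b\cup R_g$ inside $H_1$. Pairs of fixed points of hyperbolic elements of $\Gamma$ are dense in the square of the circle. Choose an element whose attracting point lies inside the ideal arc of $H_1$. Choose its repelling point between the limits of $P$, on the side away from the limits of $R_b,R_g$. A high power moves the whole configuration into $H_1$, with the limits of $R_b,R_g$ between those of $P$.

This can be done at bounded distance from the bases. Indeed, by cocompactness, $H_1$ contains at bounded distance a translate of one of finitely many fixed half-planes of the original metric. It suffices to make the choice once for each of these.

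Now take a circle of large but bounded radius about one base. Near and beyond it, we see in order $E$, a tail of $P$, the tails of $R_b,R_g$, the other tail of $P$, and $E'$. These five groups are far from one another.

Form a path as follows. Go out along $E$ to the circle, and follow the circle to the nearer tail of $P$. Follow $P$ through $b,g$ and back to the circle. Follow the circle to $E'$, and return along $E'$ to its entry. Chords occur only near the circle, and removing them gives an induced path $Q$. Only the endpoints of $Q$ belong to $\bar A_0$. The paths $R_b,R_g$ are far from $\bar A_0$ and from $Q\setminus P$.

Add the vertices of $Q$ in this order:

1. the part on the side of $b$, from its entry up to but excluding $b$;
2. the other part, from its entry up to but excluding $g$;
3. $b$, and then $g$.

In the first two stages, each vertex has an escape path that continues along $Q$ to $g$ and then follows $R_g$. In the last stage we use $R_b$ and $R_g$. The sequence is $N$-feasible for a constant $N$, so by Lemma 2.5 it is added by time $1$ with probability at least $c$.

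The path $Q$ follows a curve in $\Omega$ that is homotopic within $\Omega$ to the given arc. The point $f$ is at distance at least $\kappa$ from $\Omega$. Since the index is nonzero, $A_0\cup Q$ contains a cycle surrounding $f$. ∎

*Proof of Theorem 4.1.* Put $t_n=2^{3^n}$. Almost surely, for all large $n$, the hull $\mathcal K_{t_n}$ contains $B(f,\kappa)$ and has diameter at most $Ct_n$. The first fact holds because every half-plane is reached, and the second follows from Lemma 2.2.

Suppose that these two conditions hold and that $\zeta>t_n$. Choose two exits with bases at distance at least $\kappa$. One of the two arcs between them has nonzero index, so Lemma 4.2 gives $\mathcal S(Ct_n)$.

Apply Lemma 4.3 repeatedly, and then Lemma 4.5. If $D_0$ is large, two rounds take any larger width $D$ to at most $\max(\log D,D_0)$. Hence there are at most $C(1+\log^*n)$ rounds, where $\log^*$ is the iterated logarithm. Their total duration is at most $Ct_n^2<t_{n+1}-t_n$. For large $n$ we obtain
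$$\mathbb P(\zeta\le t_{n+1}\mid\mathcal F_{t_n})\ge c^{\,1+\log^*n}\ge\frac1n.$$
Lévy's conditional Borel–Cantelli lemma completes the proof. ∎

## 5. Proof of the main theorem

In this section $A_0=\{o\}$. Part (ii) needs three more lemmas, which hold on every hyperbolic lattice. The first says that branches do not spiral.

**Lemma 5.1.** *Almost surely every point at infinity is the limit of a ray of $A_\infty$.*

*Proof.* For large $t$, take $K=20\log t$, so that $R=t^{o(1)}$. Start an independent walk at a vertex $w$ with $d(o,w)\le3\log t$. By Corollary 3.4, with probability at least $1-Ct^{-19}$, its first $\lfloor\sqrt t\rfloor$ positions are all within distance $3\log R$ of $A_t$.

From any such position, the walk hits $\bar A_t$ within $m=\lceil C\log R\rceil$ steps with probability at least $\Delta^{-m}=t^{-o(1)}$. Therefore
$$\mathbb E\,u_t(w)\le Ct^{-19}+(1-\Delta^{-m})^{\lfloor\sqrt t/m\rfloor-1}\le Ct^{-19}.$$

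There are at most $Ct^2$ vertices within distance $2\log t$ of $o$. Integrating their rates over time, we see that only finitely many particles lie within distance $2\log t$ of $o$, where $t$ is their arrival time.

Join each particle to its oldest neighbour, obtaining a spanning tree rooted at $o$. By Lemma 2.2, for large $n$ every particle of generation $n$ arrives after time $cn$. It is thus at distance at least $2\log(cn)$ from $o$. In the disc model, its edge to its parent has Euclidean diameter at most $Cn^{-2}$. The paths from $o$ in this tree are therefore uniformly Cauchy.

Every point $\xi$ at infinity is a limit of particles. Along a subsequence, the tree paths to these particles converge to an infinite ray. By the uniform bound, this ray tends to $\xi$. ∎

**Lemma 5.2.** *For every $N$, almost surely every half-plane contains a ball of radius $N$ with no vertex of $A_\infty$.*

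*Proof.* Constants in this proof may depend on $N$. It is enough to treat one half-plane $H$. At all large integer times there is an exit whose orthogonal half-plane lies in $H$. We show that a ball in that half-plane is sealed off during the next unit of time with probability at least $c$. The conditional Borel–Cantelli lemma then applies.

Let $\gamma$ be the exit, with $s=0$ at its base, and let $k$ be large. Put $B=B(\gamma(2k),N)$. Let $Z$ be a cycle that follows a slightly larger concentric circle and surrounds $B$.

Grow along the probe until $\bar A$ meets $Z$. Then, as long as some vertex of $Z\cap\partial A$ has an escape path, add such a vertex. This takes boundedly many steps.

At the end, no vertex inside $Z$ has an escape path. Such a path would cross $Z$ at a vertex outside $\bar A$. Moving along $Z$ from there to the first vertex of $\bar A$, we would find another vertex to add. So $B$ stays vacant forever.

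It remains to check feasibility. Follow the geodesic $\{s=k\}$ by a geodesic of $G$. Let $E^+,E^-$ be its two tails, each starting at its outermost vertex in the closure of the path just grown. Join the tails by a path $Y$ that follows a large circle beyond $Z$. The tails, $Y$, and a short connection through the aggregate enclose a bounded region containing $Z$.

By planarity, any escape path from $Z$ meets $E^+\cup E^-\cup Y$ outside $\bar A$ after boundedly many steps. It can then be continued along these paths to a vertex deep in an empty half-plane. Lemma 2.5 applies. ∎

**Lemma 5.3.** *Suppose that $B(f,N)$ contains no vertex of $A_\infty$, with $N$ large, and that a cycle of $A_\infty$ surrounds $f$. Then $G$ has a closable cycle of length at least $cN$.*

*Proof.* Let $g$ be the first particle whose arrival creates a cycle around $f$. Let $A'$ be the earliest aggregate such that $A'\cup\{g\}$ contains such a cycle, and let $b$ be its newest particle. Take a shortest cycle $\mathcal C$ around $f$ in $A'\cup\{g\}$. It is induced, contains $g$, and has length at least $cN$.

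We claim that $b$ is a neighbour of $g$ on $\mathcal C$. Otherwise both neighbours belong to the connected set $A'\setminus\{b\}$. Replace $\mathcal C\setminus\{g\}$ by a path between them in that set. The winding number is unchanged, since $A'$ has no cycle around $f$. This contradicts the choice of $A'$.

Thus $\mathcal C\setminus\{b,g\}$ was present when $b$ arrived, and $\mathcal C\setminus\{g\}$ was present when $g$ arrived. Both particles had escape paths at those times, so $\mathcal C$ is closable. ∎

*Proof of Theorem 1.1.* (i) Apply Theorem 4.1 to one point in each face of $G$. Almost surely all components of $\mathbb H^2\setminus A_\infty$ are bounded, where $A_\infty$ is drawn with its edges.

Given a finite set $V_0$ of vertices, take a disc containing $V_0$ and all edges incident to it. Add to the disc the finitely many complementary components that meet it. The outer boundary of the resulting bounded region is a connected subset of $A_\infty$, and it meets no edge incident to $V_0$. Every infinite component of $A_\infty\setminus V_0$ contains an infinite path starting next to $V_0$, and so meets this boundary. Hence there is only one infinite component.

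(ii) Choose $N$ so large that the conclusion of Lemma 5.3 is impossible. Suppose that two rays with distinct limits lie in the same end. Join them to form a two-sided infinite path $\Pi$.

By Lemma 5.2, there are vacant balls of radius $N$ in two half-planes disjoint from $\Pi$, one over each arc between the limits. The segment joining their centres has algebraic intersection number $\pm1$ with $\Pi$.

Since the rays lie in the same end, we can cut off their tails and join the remaining part of $\Pi$ into a closed path of $A_\infty$. All these changes can be made far from the segment. The winding numbers of the closed path about the two centres then differ by one. So a cycle of $A_\infty$ surrounds one of the centres, contrary to Lemma 5.3.

By Lemma 5.1 there are at least continuum many ends. A locally finite connected graph cannot have more. ∎

*Proof of Corollary 1.2.* In a closable cycle of length at least four, consider $g$, its two neighbours on the cycle, and the next vertex of its escape path. They induce a $K_{1,3}$. This proves the second assertion. The Cayley graph for the generators $a,b$ is the cubic tiling $3.14.14$. Each vertex lies in a triangle, so it has no induced $K_{1,3}$.

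The Cayley graph for $a,ab$ is the cubic tiling $7.6.6$. For this tiling and for the regular tilings, we use the standard construction by rings. Start with a face, and repeatedly add all faces touching the current patch. The patches are bounded by induced cycles $L_0,L_1,\dots$, whose lengths tend to infinity. Every other edge is a *spoke* between consecutive cycles.

It suffices to find, for arbitrarily large $n$, two consecutive vertices of $L_n$ each of which has an escape path relative to the rest of $L_n$.

- If $p,q\ge4$, each vertex has at most one inward spoke and at least one outward spoke. Following outward spokes gives an escape path from any vertex.

- If $p=3$, then $q\ge7$, and each vertex has at least three outward spokes. A middle one ends at a vertex with no other inward spoke. Take it and continue outwards.

- Suppose that the tiling is cubic and all faces have at least six sides. Each new face meets the previous cycle in one or two edges, and no two consecutive vertices have inward spokes. From a vertex with an outward spoke, take that spoke, step along the next cycle, and repeat. This gives an escape path. A face with at least seven sides has at least three edges on its outer cycle, so it supplies two consecutive vertices with outward spokes.

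In each case Theorem 1.1(i) applies. ∎
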